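# Upper bounds on quantum data-syndrome codes without weight enumerators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashikhmin, Lai and Brun proved a general polynomial bound for quantum data-syndrome codes, degenerate or not, and deduced Singleton and Hamming bounds from it. We prove their general bound by summing the test polynomial over all Pauli errors. No dual code, weight enumerator or MacWilliams identity is needed. We also give short self-contained proofs of both consequences. Finally, two union bounds show that their degenerate and nondegenerate Hamming bounds coincide once $n\ge(d-1)^2\log_2(20n)$. This proves their conjecture with an explicit threshold.

## 1. Statements

### Notation

All linear algebra is over $\mathbb F_2$. We write $|x|$ for Hamming weight and $\#X$ for cardinality. Pauli errors are vectors in $\mathbb F_4^n$, with the symmetric nondegenerate form $a*e=\operatorname{Tr}\sum_i a_i\bar e_i$.

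A *data-syndrome (DS) code* of length $n$ and dimension $k$ is given by a matrix $H$ with $m=n-k\ge1$ independent, pairwise orthogonal rows $g_1,\dots,g_m\in\mathbb F_4^n$. Its stabilizer, syndrome map and distance are
$$C=\{uH:u\in\mathbb F_2^m\},\qquad \sigma e=(g_1*e,\dots,g_m*e),\qquad d=\min_{e\notin C}\big(|e|+|\sigma e|\big).$$
Thus $\sigma$ vanishes on $C$, and $u\cdot\sigma e=(uH)*e$.

The Krawtchouk value $K_i(l;n,q)$ is the coefficient of $X^i$ in $(1-X)^l(1+(q-1)X)^{n-l}$. Consider a polynomial
$$f(l,r)=\sum_{i=0}^n\sum_{j=0}^m f_{i,j}\,K_i(l;n,4)\,K_j(r;m,2),\qquad f_{i,j}\ge0,$$
evaluated at integers $0\le l\le n$ and $0\le r\le m$. For an integer $D\ge1$, put
$$R_D(f)=\max\left\{\frac{f(0,0)}{f_{0,0}},\ \max_{1\le l<D}\frac{f(l,0)}{\min_{1\le j\le m}f_{l,j}}\right\}.$$
As in [1], a zero denominator gives no bound, so we read such a ratio as $+\infty$.

### The main theorem

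**Theorem 1 (general bound [1]).** Let $\mathcal A$ be a set of pairs $(l,r)$ with $r\ge1$. Suppose that a DS code and a polynomial $f$ as above satisfy:

- **(C1)** every $e$ with $\sigma e=0$ and $|e|<D$ lies in $C$;
- **(C2)** no $e$ has $(|e|,|\sigma e|)\in\mathcal A$;
- **(F1)** $f(l,0)\le0$ for $l\ge D$;
- **(F2)** $f(l,r)\le0$ for $r\ge1$ and $(l,r)\notin\mathcal A$.

Then $R_D(f)\ge4^n$. If the code is nondegenerate, meaning that $C$ has no nonzero word of weight less than $D$, then $f(0,0)/f_{0,0}\ge4^n$.

In [1], $D$ is called $d_D$ and the hypotheses on the code are written with enumerators. There $B^\perp_{i,j}$ counts the errors $e$ with $(|e|,|\sigma e|)=(i,j)$, and $\sum_jB_{i,j}$ counts the words of weight $i$ in $C$. So their conditions "$B^\perp_{i,0}=\sum_jB_{i,j}$ for $i<D$" and "$B^\perp_{i,j}=0$ on $\mathcal A$" are exactly (C1) and (C2).

### Its two consequences

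**Theorem 2 (Singleton bound [1]).** If $k\ge1$, then $k\le n-2(d-1)$.

The hypothesis $k\ge1$ is not written in [1], but it is necessary. The generators $ZZI,\ IZZ,\ ZZZ$ give $n=3$, $k=0$ and $d=3$.

For an integer $t\ge0$ and any $\lambda\ge1$, define $f^\lambda$ as in [1] by its coefficients:
$$f^\lambda_{i,j}=\Bigg(\sum_{\substack{h,s\ge0\\ h+\lambda s\le t}}K_h(i;n,4)\,K_s(j;m,2)\Bigg)^2 .$$

**Theorem 3 (Hamming bound for unrestricted codes [1]).** Every DS code with $d\ge2t+1$ satisfies
$$\min_{1\le\lambda\le t+1}R_{2t+1}(f^\lambda)\ge4^n. \tag{H}$$
In particular, $k$ is at most the largest dimension for which (H) holds.

### The conjecture

Nondegenerate codes with $d\ge2t+1$ satisfy the sphere-packing bound
$$\sum_{i+j\le t}3^i\binom ni\binom mj\le2^m. \tag{S}$$
The authors of [1] observed numerically that (H) and (S) give the same bound for large $n$. They conjectured that, for each $d$, all sufficiently long DS codes satisfy (S).

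**Theorem 4.** Let $t\ge1$ and $n\ge4t^2\log_2(20n)$. Then (H) and (S) are equivalent for every $1\le m\le n$. Hence every DS code of such a length with $d\ge2t+1$ satisfies (S), and the conjecture holds with $n(d)=O(d^2\log d)$.

## 2. Previous work and what is new

**Theorems 1 and 3.** These are due to Ashikhmin, Lai and Brun [1], who extended the method of Delsarte [3] and of Ashikhmin and Litsyn [4]. The only proofs I know are in [1] and its journal version [2].

Both papers introduce a mixed-alphabet code, its dual and their split weight enumerators. They then substitute a two-variable MacWilliams identity, proved in an appendix of [2], into the Krawtchouk expansion of $f$. To obtain Theorem 3, [1] evaluates $f^\lambda$ as a fivefold sum of products of binomial coefficients and finds where that sum vanishes.

**Theorem 2.** This is derived in [1] from a second explicit Krawtchouk transform and a maximization of binomial ratios. It also follows from the ordinary quantum Singleton bound [5, 6]. That bound has an entropy proof by Cerf and Cleve [7] and, for stabilizer codes, a linear-algebra proof by Dehmel and Li [8].

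**Sphere packing for degenerate codes.** Without syndrome errors, Li and Xing [9] proved the quantum Hamming bound for fixed distance and large length. Zhang and Chen [10] proved it for all lengths, and Grishin and Zabokritskiy [11] proved a strengthened form. These bounds do not count syndrome errors, as (S) does.

Nemec [12] proved (S) for degenerate codes of distance 3. Nemec and Tansuwannont [13] proved $2\sum_{i\le t}3^i\binom{n-2t}{i}\le2^m$ for sufficiently long degenerate stabilizer codes. The existence of $n(d)$ can also be deduced from their bound, although they do not state this. That route does not address the equivalence of (H) and (S).

**What is new.**

1. Theorem 1 is proved from the definitions in one chain of inequalities. The dual code of [1] is just the graph $\{(e,\sigma e)\}$, so a sum over it is an unrestricted sum over $e$, which can be evaluated at once.
2. Theorem 3 is proved without any binomial computation. The required vanishing of $f^\lambda$ is the triangle inequality.
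3. Theorem 4 proves the merging of the two Hamming bounds reported in [1, 2], with an explicit threshold. I know of no earlier proof of this.

The underlying principles are classical. The middle step in our proof of Theorem 1 is an instance of Poisson summation, whose use for such bounds is familiar from [14, 15]. Reading a Hamming polynomial as an intersection number is standard, and is used in [10] for ordinary quantum codes. Our proof of Theorem 2 is the dimension-counting form of the entropy argument, and I claim no new idea there. No cited result is used in the proofs below.

## 3. Proof of Theorem 1

We use two elementary facts. First, a nonzero linear form over $\mathbb F_2$ takes the values 0 and 1 equally often. So $\sum_e(-1)^{a*e}$ is $4^n$ if $a=0$ and is $0$ otherwise.

Second, multiplying over coordinates gives
$$\sum_{a\in\mathbb F_4^n}(-1)^{a*e}X^{|a|}=(1-X)^{|e|}(1+3X)^{n-|e|},$$
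and likewise over $\mathbb F_2^m$ with $1+X$ in place of $1+3X$. Comparing coefficients gives
$$K_i(|e|;n,4)\,K_j(|z|;m,2)=\sum_{|a|=i,\ |u|=j}(-1)^{a*e+u\cdot z}. \tag{1}$$

**Proof of Theorem 1.** Let $U=\{u\in\mathbb F_2^m:|uH|<D\}$. Consider $f(|e|,|\sigma e|)$ as $e$ ranges over $\mathbb F_4^n$. It is nonpositive if $\sigma e\ne0$, by (C2) and (F2). It is also nonpositive if $\sigma e=0$ and $|e|\ge D$, by (F1). By (C1), the remaining errors are exactly the words $uH$ with $u\in U$. Using (1) and $u\cdot\sigma e=(uH)*e$, we get
$$
\begin{aligned}
\sum_{u\in U}f(|uH|,0)\ &\ge\ \sum_{e}f(|e|,|\sigma e|)
\ =\ \sum_{a,u}f_{|a|,|u|}\sum_e(-1)^{(a+uH)*e}\\
&=\ 4^n\sum_{u}f_{|uH|,|u|}\ \ge\ 4^n\sum_{u\in U}f_{|uH|,|u|}.
\end{aligned}
$$
So some $u\in U$ has $f(|uH|,0)\ge4^nf_{|uH|,|u|}$.

If $u=0$, which is the only possibility for a nondegenerate code, this says $f(0,0)\ge4^nf_{0,0}$. Otherwise $l=|uH|$ satisfies $1\le l<D$, and $f(l,0)\ge4^n\min_{j\ge1}f_{l,j}$. ∎

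*Remark.* The same proof covers the redundant measurements allowed in [2]. Let $H$ have any number $m$ of rows spanning $C$. Let $U$ contain one coefficient vector for each word of $C$ of weight less than $D$, choosing $u=0$ for the zero word. The rest is unchanged.

## 4. Proof of Theorem 2

Choose disjoint sets $A,B$ of qubits, each of size at most $d-1$, with $\#A+\#B=\min(n,2d-2)$. Let $\alpha$ and $\beta$ be the dimensions of the subspaces of $C$ supported in $A$ and in $B$.

An error supported in $A$ has zero syndrome exactly when it lies in $C$. So the syndromes of these errors form a space of dimension $2\#A-\alpha$. These errors are orthogonal to every stabilizer supported in $B$, so their syndromes satisfy $\beta$ independent linear equations. This and the symmetric argument give
$$2\#A-\alpha\le m-\beta,\qquad 2\#B-\beta\le m-\alpha .$$
Adding gives $\min(n,2d-2)\le m$. Since $m=n-k<n$, we conclude that $2d-2\le n-k$. ∎

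## 5. Proof of Theorem 3

On $G=\mathbb F_4^n\times\mathbb F_2^m$ use the form $\langle(a,u),(e,z)\rangle=a*e+u\cdot z$. Put
$$T=T_\lambda=\{(e,z):|e|+\lambda|z|\le t\},\qquad \widehat T(y)=\sum_{x\in T}(-1)^{\langle y,x\rangle}.$$
By (1), $f^\lambda_{|a|,|u|}=\widehat T(a,u)^2$. By (1) again, for $w=(e,z)$,
$$f^\lambda(|e|,|z|)=\sum_{x,x'\in T}\ \sum_{y\in G}(-1)^{\langle y,\,x+x'+w\rangle}=4^n2^m\,\#\big(T\cap(T+w)\big). \tag{2}$$
Every element of $T$ has weight at most $t$, so the intersection is empty when $|e|+|z|>2t$.

Take $D=2t+1$ and $\mathcal A=\{(l,r):r\ge1,\ l+r\le2t\}$. We have just shown (F1) and (F2), and $d\ge2t+1$ gives (C1) and (C2). Theorem 1 yields $R_{2t+1}(f^\lambda)\ge4^n$ for every $\lambda\ge1$. ∎

## 6. Proof of Theorem 4

Condition (S) says that $\#T_1\le2^m$. By (2),
$$f^\lambda(0,0)/f^\lambda_{0,0}=4^n2^m/\#T_\lambda. \tag{3}$$
Since $T_\lambda\subseteq T_1$, (S) implies (H).

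Now suppose (S) fails, and write $T=T_1$ and $f=f^1$. The ratio (3) for $\lambda=1$ is then less than $4^n$. We show that no other ratio in $R_{2t+1}(f)$ exceeds it, so that (H) fails too.

Every element of $T$ is a sum of $t$ vectors of weight at most 1. Hence $2^m<\#T\le(1+3n+m)^t\le(5n)^t$, and so
$$2t+m\le t\log_2(20n)\le\frac n{4t}. \tag{4}$$

Let $x=(e,z)$ be uniformly random in $T$. We claim that *each coordinate of $x$ is nonzero with probability at most $t/n$.* For the $n$ data coordinates this follows from symmetry and $|e|\le t$. For a syndrome coordinate $j$, fix a data coordinate $i$. Moving the 1 from position $j$ to position $i$ injects $\{x\in T:z_j=1,\ e_i=0\}$ into $\{x\in T:z_j=0,\ e_i\ne0\}$. Thus $\Pr(z_j\ne0)\le\Pr(e_i\ne0)$, which proves the claim.

Take any $(a,u)\in G$ with $1\le|a|\le2t$. We apply two union bounds.

*Denominator.* We have $\langle(a,u),x\rangle=0$ unless $x$ is nonzero somewhere on the support of $(a,u)$. That support has size at most $2t+m$. By (4),
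$$\widehat T(a,u)\ge\Big(1-2(2t+m)\frac tn\Big)\#T\ge\tfrac12\,\#T .$$

*Numerator.* Fix $i$ with $a_i\ne0$. If $x$ and $x+(a,0)$ both lie in $T$, at least one of them is nonzero at $i$. Since (4) gives $n\ge8t$,
$$\#\big(T\cap(T+(a,0))\big)\le\frac{2t}n\,\#T\le\tfrac14\,\#T .$$

Substituting both estimates into (2) and $f_{|a|,|u|}=\widehat T(a,u)^2$ gives
$$\frac{f(|a|,0)}{f_{|a|,|u|}}\le\frac{4^n2^m\cdot\#T/4}{(\#T/2)^2}=\frac{4^n2^m}{\#T}<4^n .$$
So (H) fails, and (H) and (S) are equivalent. The statement about codes now follows from Theorem 3. ∎

The threshold is not optimal. For $d=7$ it is $n\ge476$, while the computations in [1] suggest $n\ge36$. Theorems 1–3 hold at every length.
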